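\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\title[Sylvester--Gallai configurations near a curve]{A short proof that
Sylvester--Gallai configurations near an algebraic curve are Fermat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Sylvester--Gallai configuration is a finite non-collinear set of points
with no line through exactly two of them. There are none in the real plane,
and in the complex plane the Fermat configurations are expected to be the
only large ones. Cohen proved this for configurations with almost all of
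their points on a curve of bounded degree. We give a short proof of his
theorem. It uses no Elekes--Szab\'o theorem and no structure theory from
additive combinatorics. Apart from textbook geometry, the only input is one
application of a Szemer\'edi--Trotter type bound.
\end{abstract}

\maketitle

\section{Introduction}

A line is \textit{ordinary} for a finite set $A$ if it contains exactly two
points of $A$. By the Sylvester--Gallai theorem, every finite non-collinear
subset of $\R^2$ has an ordinary line. A finite non-collinear subset of
$\CP^2$ with no ordinary line is called a \textit{Sylvester--Gallai
configuration}. The known examples are as follows.
\begin{enumerate}[label=(\roman*)]
\item For $m\geq 3$, the \textit{Fermat configuration}
\[
F_m=\{[0:-\zeta:1],\ [-\zeta:0:1],\ [1:-\zeta:0]\, :\, \zeta\in\mu_m\},
\]
where $\mu_m$ is the group of $m$th roots of unity.
\item The configurations of Klein and Wiman, with $21$ and $45$ points.
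\end{enumerate}
A folklore conjecture, recorded in~\cite{Cohen2025}, predicts that all large
examples are Fermat. Cohen confirmed it for sets lying mostly on a curve,
which is allowed to be reducible.

\begin{theorem}[Cohen~\cite{Cohen2025}]\label{thm:main}
Fix $d\geq 2$. There are constants $\varepsilon(d)>0$ and $n_0(d)$ with the
following property. If a Sylvester--Gallai configuration $A\subset\CP^2$ has
$n\geq n_0$ points, and some algebraic curve of degree at most $d$ contains
at least $(1-\varepsilon)n$ of them, then a projective transformation takes
$A$ to a Fermat configuration.
\end{theorem}

Cohen's proof follows the plan of Green and Tao~\cite{GreenTao}. He finds
cubic curves using the Elekes--Szab\'o theorem of Raz, Sharir, and
de~Zeeuw~\cite{RSZ}. He reduces to one cubic using repeated applications of
the Balog--Szemer\'edi--Gowers theorem, three sum-product estimates, and his
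theorem on concurrent lines~\cite{Cohen2022}. He then approximates $A$ by a
subgroup using a stability result from~\cite{GreenTao}. We give a proof that
quotes none of these results. We keep only the general incidence bound from
which he derives the sum-product estimates.

\begin{theorem}[Sheffer, Szab\'o, and Zahl {\cite[Theorem 1.3]{SSZ}}]
\label{thm:incidence}
For every $D$ there is $c>0$ such that at most $N$ points and at most $N$
distinct irreducible curves of degree $\leq D$ in $\C^2$ have
$O_D(N^{3/2-c})$ incidences.
\end{theorem}

In~\cite{SSZ} the bound is
$O_{D,k,s,\eta}(N^{(3k-2)/(2k-1)+\eta})$ for every $\eta>0$, provided that
any $k$ of the points lie on at most $s$ curves and any two curves share at
most $s$ points. By B\'ezout's theorem we may take $k=D^2+1$ and $s=D^2$.

The main objects in our proof are \textit{bowties}: pairs of collinear
triples $(x,y,z)$ and $(x,u,v)$ on the curve. If we pin down $z$ and $v$ and
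slide $x$, then $(y,u)$ traces out an auxiliary curve, with some slope
$\sigma$. Curves with different slopes at a point are different curves. So
Theorem~\ref{thm:incidence} forces $\sigma$ to be independent of $x$ for
almost every bowtie. For example, suppose the two collinearity conditions
read $x=yz$ and $x=u+v$. The auxiliary curves are the lines $u=zy-v$, and
their slope $\sigma=x/y$ does depend on $x$. Such bowties must be rare, which
is Elekes's proof of the sum-product theorem~\cite{Elekes}.

We then look at the zeros and poles of $\sigma$ as a function of $x$. If
$x,y,z$ do not lie on a cubic formed by components of the curve, $\sigma$
vanishes somewhere on the tangent line at $y$. If the two triples lie on
cubics with different singular points on the component of $x$, then $\sigma$
has a zero or a pole at one of those points. So a single estimate both finds
the cubics and shows that there is only one, unless the curve consists of
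concurrent lines. That case is excluded by counting the edges of a polytope.
Once the curve is a cubic, we show directly that the points on each component
form a coset exactly, and the theorem follows quickly.

Several of these ideas have earlier sources. Counting pairs of triples by
incidences, and detecting group structure by a ratio of derivatives, go back
to Elekes, R\'onyai, and Szab\'o~\cite{ER,ES}. Lemma~\ref{lem:triples} is a
weak form of results in~\cite{ESorchard} and \cite[Theorem 6.1]{RSZ}. Our
proof of it is in the spirit of the boundary criterion for
three-webs~\cite{Shelekhov}; see also~\cite{Makhul} for a recent geometric
criterion in the Elekes--Szab\'o setting. Lemma~\ref{lem:concurrent} is the
planarity step of~\cite{Cohen2022}, recast in terms of a convex hull.
Lemma~\ref{lem:cosets} uses the familiar device of composing near-symmetries
of a set, compare~\cite[Appendix A]{GreenTao}. The use of tangent lines in
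Section~\ref{sec:nonlinear} is taken from~\cite{Cohen2025,GreenTao}.

\section{Notation}\label{sec:notation}

We use coordinates $[s:t:w]$ on $\CP^2$ and write $(s,t)$ for $[s:t:1]$. The
line joining $p$ and $q$ is $\ell_{p,q}$. The smooth locus of a reduced curve
$X$ is $X^*=X\setminus\Sing X$.

Suppose that Theorem~\ref{thm:main} fails for some $d$. Then there is a
sequence of Sylvester--Gallai configurations $A$, none projectively
equivalent to a Fermat configuration, with $n=|A|\to\infty$ and with all but
$o(n)$ points on a reduced curve $V$ of degree $\leq d$. Pass to a
subsequence along which the number of components of $V$ is constant and the
proportion of $A$ on each component converges. Delete the components for
which the limit is zero. For each remaining component $P$, set
\[
A_P=A\cap P\cap V^*,\qquad A_{\err}=A\setminus V^*.
\]
Since $|\Sing V|\leq d^2$, there is a fixed $\delta>0$ with
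\[
|A_P|\geq\delta n\quad\text{for every }P,\qquad |A_{\err}|=o(n).
\]
For the rest of the paper, $A$ and $V$ are far along this sequence, and we
look for a contradiction. Constants in $O(\cdot)$ depend only on $d$, and
$o(\cdot)$ is uniform over all choices of points.

Let $T_y$ be the tangent line at $y\in V^*$. A line is \textit{transverse} if
it meets $V$ in exactly $\deg V$ distinct points. We use two classical
consequences of the duality theory of plane curves \cite[Chapter 5]{Fischer}.
In both, $y$ ranges over the points of $V^*$ on nonlinear components.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Any point of $\CP^2$ lies on $T_y$ for only $O(1)$ points
$y$. Hence any point of $V^*$ lies on only $O(1)$ non-transverse lines.
\item\label{T2} For all but $O(1)$ points $y$, the line $T_y$ meets $V$ with
multiplicity two at $y$ and multiplicity one at every other common point. We
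call such $y$ \textit{general}.
\end{enumerate}
Fact~\ref{T1} has the following consequence.

\begin{lemma}\label{lem:avoid}
Let $p\in V^*$, and let $Q$ be a component of $V$ that is not a line through
$p$. For all but $o(n)$ points $q\in A_Q$, the line $\ell_{p,q}$ is
transverse and misses $A_{\err}$.
\end{lemma}
\begin{proof}
Only $O(1)+|A_{\err}|$ lines through $p$ fail one of these conditions, and
each contains at most $d$ points of $Q$.
\end{proof}

\section{Group structure on cubic curves}

We recall the classical group law, written additively unless we say
otherwise.

\begin{lemma}\label{lem:group}
Let $X$ be a reduced cubic. There is a group $G$, equal to $\C$, $\C^\times$,
or $\C/\Lambda$, and a map $\rho:X^*\to G$ that is biholomorphic on each
component, such that
\[
\rho(x)+\rho(y)+\rho(z)=0
\]
whenever a line missing $\Sing X$ meets $X$ in $x,y,z$, counted with
multiplicity. If $X$ is reducible, the invariant differential of $G$ pulls
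back on each component $P$ to a rational $1$-form $\omega_X$ whose set of
poles is $P\cap\Sing X$.
\end{lemma}
\begin{proof}
An irreducible cubic can be put in Weierstrass form, and then this is the
chord and tangent law \cite[III.2 and VI.5]{Silverman}. A reducible cubic is
projectively equivalent to one in the table below. Here $L_\infty$ is the
line at infinity and $[\lambda]$ is its point of slope $\lambda$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Cubic} & $G$ & \textbf{Values of $\rho$}\\
\hline
$stw=0$ & $\C^\times$ & $-t/w$, $-w/s$, $-s/t$ on $s=0$, $t=0$, $w=0$\\
$\{s=c_1\}\cup\{s=c_2\}\cup\{s=c_3\}$ & $\C$ &
$(c_2-c_3)t$, $(c_3-c_1)t$, $(c_1-c_2)t$\\
$\{st=1\}\cup L_\infty$ & $\C^\times$ &
$s$ on the conic, $-\lambda$ at $[\lambda]$\\
$\{t=s^2\}\cup L_\infty$ & $\C$ &
$s$ on the conic, $-\lambda$ at $[\lambda]$\\
\hline
\end{tabular}
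\end{center}
Substituting $t=\lambda s+b$ verifies the relation in each row. On each
component, $\rho$ extends to an isomorphism with $\CP^1$ taking the singular
points of $X$ to $\{0,\infty\}$ or to $\{\infty\}$. The form $\omega_X$ is
$d\rho/\rho$ or $d\rho$ respectively.
\end{proof}

\section{Slope lemma}

\subsection{Bowties}
A \textit{triple} is an ordered triple $(x,y,z)$ of distinct points of
$A\cap V$ lying on a transverse line. A \textit{bowtie} is an ordered pair of
triples $(x,y,z)$, $(x,u,v)$ with the same first point.

Choose generic affine coordinates. Write $p=(s_p,t_p)$, and let $\lambda_p$
be the slope of $T_p$. Given a triple, hold $z$ fixed and rotate the line, so
that $x$ and $y$ slide along $V$. If $\lambda$ is the slope of the line, then
differentiating $t_p-t_z=\lambda(s_p-s_z)$ gives
$(\lambda_p-\lambda)\,ds_p=(s_p-s_z)\,d\lambda$ for $p=x,y$. Thus
\begin{equation}\label{eq:xi}
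\xi(x,y,z):=\frac{ds_x}{ds_y}
=\frac{s_x-s_z}{s_y-s_z}\cdot\frac{\lambda_y-\lambda}{\lambda_x-\lambda}.
\end{equation}
This is finite and nonzero for any three distinct points of $V$ on a
transverse line. In a bowtie, holding $z$ and $v$ fixed makes $u$ a function
of $y$. Its derivative is the \textit{slope} of the bowtie,
\[
\sigma:=\frac{ds_u}{ds_y}=\frac{\xi(x,y,z)}{\xi(x,u,v)}\in\C^\times.
\]

For $p,q\in A$, consider the algebraic set
\[
W_{p,q}=\{(x,a,b)\in (V\cap\C^2)^3\, :\, x,a,p\text{ are collinear and }
x,b,q\text{ are collinear}\}.
\]
It has $O(1)$ irreducible components, each of degree $O(1)$. For any bowtie,
transversality shows that $W_{z,v}$ near $(x,y,u)$ and $W_{y,u}$ near
$(x,z,v)$ are smooth curves, on which each of the three moving points is a
local parameter. With $y$ and $u$ fixed, \eqref{eq:xi} makes $\sigma$ a
rational function of degree $O(1)$ on the component of $W_{y,u}$ through
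$(x,z,v)$. We say the bowtie is \textit{flat} if this function is constant.
Changing coordinates multiplies $\sigma$ by a factor depending only on $y$
and $u$, so flatness does not depend on the coordinates.

\subsection{Almost every bowtie is flat}

\begin{lemma}[Slope lemma]\label{lem:slope}
All but $o(n^3)$ bowties are flat.
\end{lemma}
\begin{proof}
Let $\mathcal P=\{(s_y,s_u):y,u\in A\}$. Project every component of every
$W_{z,v}$, for $z,v\in A$, to $\C^2$ by $(x,y,u)\mapsto(s_y,s_u)$. Let
$\mathcal C$ be the set of curves that arise as closures of the images. It
consists of $O(n^2)$ distinct irreducible curves of degree $O(1)$. For each
bowtie, some curve of $\mathcal C$ has a branch through $(s_y,s_u)$ with
slope $\sigma$.

Fix $y$ and $u$. The non-flat bowties with this $y$ and $u$ lie on $O(1)$
components of $W_{y,u}$. On each of these, $\sigma$ is nonconstant and so
takes each value $O(1)$ times. Also, a curve of $\mathcal C$ has $O(1)$
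branches through $(s_y,s_u)$. Hence each curve of $\mathcal C$ through this
point accounts for $O(1)$ non-flat bowties. Summing over $y$ and $u$, the
number of non-flat bowties is at most a constant times the number of
incidences between $\mathcal P$ and $\mathcal C$. By
Theorem~\ref{thm:incidence}, this is $O(n^{3-2c})$.
\end{proof}

\section{Triple structure lemma}

The \textit{type} of a triple $(x,y,z)$ is the list $(X_1,X_2,X_3)$ of
components of $V$ containing $x,y,z$ respectively. The curve
$X_1\cup X_2\cup X_3$ meets a transverse line in at least three points, so
it has degree at least three. If its degree is exactly three, we say the
triple is \textit{cubic}.

\begin{lemma}\label{lem:triples}
All but $o(n^2)$ triples are cubic.
\end{lemma}
\begin{proof}
Fix a type $(X_1,X_2,X_3)$ whose union has degree greater than three. Some
component $C$ is listed fewer times than its degree. Permuting the points, we
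may assume that $C=X_2$. Say $C$ has degree $e$ and is listed $r$ times, so
$1\leq r<e$. If there are $N$ triples of this type, then by Cauchy--Schwarz
they form at least $N^2/n$ bowties. By Lemma~\ref{lem:slope}, it is enough to
show that only $O(n^2)$ of these bowties are flat.

Call $(y,u)\in A_C\times A_C$ \textit{good} if $y$ is general and every point
of $T_y\cap X_1$ is distinct from $u$ and joined to $u$ by a transverse line.
Given $u$, the non-transverse lines through $u$ contain $O(1)$ points of
$X_1$. By \ref{T1} and \ref{T2}, the pair $(y,u)$ is therefore good for all
but $O(1)$ choices of $y$. So only $O(n^2)$ of our bowties have a pair
$(y,u)$ that is not good. We show that none of the others is flat.

Take a bowtie with $(y,u)$ good. Let $E$ be the compact Riemann surface
obtained by normalizing the closure of its component of $W_{y,u}$. Regard
$x,z,v$ as nonconstant holomorphic maps from $E$ to $V$. The line through
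$x,y,z$ defines a map $g$ from $E$ to the pencil of lines through $y$. Let
$M$ be the degree of $g$.

\medskip\noindent
\textbf{Step 1: At some point of $E$ we have $g=T_y$, $x\neq y$, and
$z\neq y$.}
If $X_1\neq C$, then $x$ never equals $y$. If $X_1=C$, then $g$ is $x$
followed by projection from $y$. This projection has degree $e-1$ on $C$. It
sends $y$ to $T_y$, and it is unramified there because $y$ is not a flex. So
$x$ has degree $M/(e-1)$, and the points where $x=y$ make up $M/(e-1)$ of the
$M$ points of $g^{-1}(T_y)$, counted with multiplicity. The same holds for
$z$ and $X_3$. As $C$ occurs $r-1$ times among $X_1,X_3$, we lose at most
\[
\frac{r-1}{e-1}\,M<M
\]
points of the fiber, and some point remains.

\medskip\noindent
\textbf{Step 2: The slope vanishes at this point.}
Let $x_0,z_0,v_0$ be the values of $x,z,v$ there, and take the coordinates
generic with respect to these points too. Since $y$ is general, $T_y$ crosses
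$V$ transversally at $x_0$. So in \eqref{eq:xi} we have
$\lambda=\lambda_y\neq\lambda_{x_0}$ and $s_y\neq s_{z_0}$, which gives
$\xi(x_0,y,z_0)=0$.

Since $(y,u)$ is good, $\ell_{u,x_0}$ is transverse. A nearby line through
$u$ then meets $V$ just once near $x_0$ and just once near $u$. The map $v$
is not identically equal to $x$ or to $u$, so $v_0\notin\{x_0,u\}$. Hence
$\xi(x_0,u,v_0)$ is finite and nonzero, and $\sigma=0$ at our point. But
$\sigma\neq0$ at the original bowtie, so that bowtie is not flat.
\end{proof}

\section{Curve structure lemma}

We now show that $V$ itself is a cubic. Two lemmas come first: one compares
the cubics of a flat bowtie, and the other disposes of concurrent lines.

\subsection{Two cubics through one component}

\begin{lemma}\label{lem:twocubics}
Suppose that both triples of a flat bowtie are cubic, and that their cubics
$X$ and $X'$ are reducible. If $P$ is the component containing $x$, then
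$P\cap\Sing X=P\cap\Sing X'$.
\end{lemma}
\begin{proof}
Write $\omega_X=f\,ds$ and $\omega_{X'}=h\,ds$. When $z$ is held fixed, so is
$\rho(x)+\rho(y)$, and thus $\xi(x,y,z)=-f(y)/f(x)$. The second triple is
similar, so
\[
\sigma=\frac{f(y)}{h(u)}\cdot\frac{h(x)}{f(x)}.
\]
By flatness, $\omega_{X'}$ is a nonzero constant multiple of $\omega_X$ on
$P$. The two forms therefore have the same poles on $P$, and
Lemma~\ref{lem:group} gives the claim.
\end{proof}

\subsection{Concurrent lines}

\begin{lemma}\label{lem:concurrent}
The curve $V$ is not a union of one or more lines through a common point.
\end{lemma}
\begin{proof}
Suppose it is. Send one of the lines, $L$, to infinity, with the common point
as the vertical direction. Then $A'=A\setminus L$ is a nonempty subset of
$\C^2$ covered by $k\leq d+|A_{\err}|=o(n)$ vertical lines. The points of
$A\cap L$ give a set $S\subset\C$ of at least $\delta n-1$ slopes. Multiply
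the coordinate $t$, and with it the slopes, by a generic complex number. We
may then assume that for each $\lambda\in S$, distinct values of
$t-\lambda s$ on $A'$ have distinct real parts.

On each of the $k$ vertical lines that meets $A'$, mark one point of $A'$
with the least $\re t$. Let $K\subset\C\times\R=\R^3$ be the convex hull of
the images of the marked points under $(s,t)\mapsto(s,\re t)$. It has at most
$k$ vertices, so by Euler's formula it has at most $3k$ edges.

Fix $\lambda\in S$. The points of $A'$ that minimize $\re(t-\lambda s)$ are
exactly the points of $A'$ on one line of slope $\lambda$. This line contains
a point of $A$ at infinity and is not ordinary, so there are at least two
minimizers. All of them are marked, because the marked point on the vertical
line of a minimizer is again a minimizer. So the face of $K$ on which
$\re t-\re(\lambda s)$ is least contains an edge. The ends of this edge come
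from two marked points spanning a line of slope $\lambda$. Different slopes
thus give different edges, and $|S|\leq 3k=o(n)$, a contradiction.
\end{proof}

\subsection{The curve is a cubic}

\begin{lemma}\label{lem:curve}
The curve $V$ is an irreducible cubic, a conic and a line, or three
non-concurrent lines.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be components that are either distinct or nonlinear. Since
$A$ has no ordinary line, Lemma~\ref{lem:avoid} shows that all but $o(n^2)$
pairs in $A_P\times A_Q$ extend to a triple. By Lemma~\ref{lem:triples}, all
but $o(n^2)$ extend to a cubic triple. If $V$ is irreducible, it is not a
line by Lemma~\ref{lem:concurrent}, and taking $P=Q=V$ shows that it is a
cubic.

Suppose $V$ is reducible, and fix a component $P$. Choose $x\in A_P$, and
$y_Q\in A_Q$ for each component $Q\neq P$, independently and uniformly at
random. All these sets have at least $\delta n$ points. So with probability
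$1-o(1)$, each pair $(x,y_Q)$ extends to a cubic triple, and by
Lemma~\ref{lem:slope} any two of these triples form a flat bowtie. Fix such a
choice, and let $X_Q\supset P\cup Q$ be the cubic of the triple extending
$(x,y_Q)$. Its existence shows that $P$ is a line or a conic. By
Lemma~\ref{lem:twocubics}, the set
\[
S_P=P\cap\Sing X_Q
\]
does not depend on $Q$. It has at most two points, and it contains $P\cap Q$
for every $Q\neq P$.

\medskip\noindent
\textbf{Case 1: Some component $P$ is a conic.}
Every other component $Q$ is then a line, with $X_Q=P\cup Q$ and
$P\cap Q=S_P$. A line is determined by its intersection with a conic, so
there is only one such $Q$.

\medskip\noindent
\textbf{Case 2: All components are lines.}
By Lemma~\ref{lem:concurrent}, three of them form a triangle. For each side
$P$, the set $S_P$ consists of the two vertices on $P$. A fourth component
could therefore meet the sides only at vertices. It would contain a vertex
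and also a vertex of the opposite side, so it would be a side.
\end{proof}

\section{Coset structure lemma}

Write $V=X_1\cup X_2\cup X_3$, listing each component as many times as its
degree. Take any $\rho:V^*\to G$ as in Lemma~\ref{lem:group}, and set
$B_i=\rho(A_{X_i})$.

\begin{lemma}\label{lem:cosets}
The sets $B_1,B_2,B_3$ are cosets of one finite subgroup of $G$, and
$-B_1-B_2=B_3$.
\end{lemma}
\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. We claim that for every $g\in G$,
\begin{equation}\label{eq:dichotomy}
\text{all but $o(n)$ elements $b\in B_i$ satisfy}\qquad
-g-b\in B_j\iff g\in B_k.
\end{equation}
Let $z\in X_k\cap V^*$ have $\rho(z)=g$. By Lemma~\ref{lem:avoid}, for all
but $o(n)$ points $x\in A_{X_i}$ the line $\ell_{z,x}$ is transverse and
misses $A_{\err}$. It meets $V$ in one more point $y\in X_j$, with
$\rho(y)=-g-\rho(x)$. Its points in $A$ are among $x,y,z$ and include $x$.
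As it is not ordinary, $y\in A$ if and only if $z\in A$. This proves
\eqref{eq:dichotomy}.

Now let $g,g',g''\in B_k$. Apply \eqref{eq:dichotomy} three times, exchanging
$i$ and $j$ for the second application. For all but $o(n)$ elements
$b\in B_i$, we find in turn that
\[
-g-b\in B_j,\qquad g-g'+b\in B_i,\qquad -(g-g'+g'')-b\in B_j.
\]
Since $|B_i|\geq\delta n$, applying \eqref{eq:dichotomy} to $g-g'+g''$ shows
that $g-g'+g''\in B_k$. So each $B_k$ is a coset of a finite subgroup $H_k$.

For $g\in B_k$, more than half of the coset $-g-B_i$ lies in the coset $B_j$,
by \eqref{eq:dichotomy}. By Lagrange's theorem all of it does. Thus
$-B_k-B_i\subset B_j$ for every ordering of the indices. It follows that
$H_1=H_2=H_3$ and $-B_1-B_2=B_3$.
\end{proof}

\section{Finishing the proof}

In each case left by Lemma~\ref{lem:curve}, we find an ordinary line.

\subsection{$V$ contains a conic or is an irreducible cubic}
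\label{sec:nonlinear}
Label the components so that $X_1=X_2=C$ is nonlinear. If $y\in A_C$ is
general, then $T_y$ meets $V$ twice at $y$ and once at a different point
$z\in X_3\cap V^*$. By Lemma~\ref{lem:cosets},
$\rho(z)=-2\rho(y)\in B_3$, so $z\in A$. There are at least $\delta n-O(1)$
such points $y$. By \ref{T1}, the line $T_y$ meets $A_{\err}$ for only $o(n)$
of them. For any other, $T_y\cap A=\{y,z\}$ and $T_y$ is ordinary.

\subsection{$V$ is a triangle}
Choose coordinates in which $V=\{stw=0\}$ and some triple lies on the line
$s+t+w=0$. Take $\rho$ from the first row of the table in
Lemma~\ref{lem:group}, and write $G=\C^\times$ multiplicatively. Each coset
$B_i$ contains $1$, so $B_1=B_2=B_3=\mu_m$ for some $m\geq\delta n$. This
says that $A\cap V^*=F_m$. Since $A$ is not a Fermat configuration, there is
a point $p=[a:b:c]\in A_{\err}$. Either $p$ is a vertex of the triangle or
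$abc\neq0$.

Pick a side not containing $p$, and join $p$ to the $m$ points of $F_m$ on
that side. If one of these $m$ lines contains a second point of $F_m$, its
equation is
\[
\alpha s+\beta t+w=0\qquad\text{with }\alpha,\beta\in\mu_m.
\]
No such line contains a vertex. If $abc\neq0$, at most two such lines contain
$p$, because $\alpha a$ must lie both on the circle of radius $|a|$ about $0$
and on the circle of radius $|b|$ about $-c$. At most $|A_{\err}|=o(n)$ of
the $m$ lines contain a second point of $A_{\err}$. So at least $m-2-o(n)>0$
of them are ordinary.

In both cases we have contradicted the Sylvester--Gallai property, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
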